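\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\ba}{\mathbb A}
\newcommand{\bg}{\mathbb G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fibre}{Fibre}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[subsection]
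\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]

\begin{document}
\title{Formal Chow groups in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study Bloch's pro-representability problem for the formal completion of Chow groups, in every codimension, over complete local rings of residue characteristic $p$. For a smooth proper scheme with free Hodge cohomology over a $p$-torsion free base, the formal Milnor $K$-cohomology functors of weight $n$ are formal Lie groups in all degrees $\geq n$ if and only if $H^i(\Omega^j)$ vanishes for $i\geq n$ and $j\leq n-2$. There is no restriction on $p$ or on ramification. We deduce an exact criterion for zero cycles, construct formal intermediate Jacobians for complete intersections of Hodge level one in all characteristics, and bound the number of equations for the locus to which a cycle class lifts.
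\end{abstract}
\maketitle
\tableofcontents

\section{Introduction} The formal Picard group and the formal groups of Artin and Mazur are obtained by deforming cohomology classes of $\bg_m$. This article is concerned with the functors which arise when $\bg_m$ is replaced by a higher Milnor $K$-sheaf. They include the formal completions of Chow groups, and we give a Hodge theoretic criterion for them to be formal Lie groups. The proof combines the filtered theory of syntomic cohomology with a description of all functorial subgroups of differential forms in characteristic $p$.

\subsection{Bloch's representability problem} Let $\Lambda$ be a complete Noetherian local ring whose residue field $k$ is algebraically closed of characteristic $p>0$, and let $\Art_\Lambda$ be the category of Artin local $\Lambda$-algebras with residue field $k$. Let $X$ be a smooth proper $\Lambda$-scheme and $n\geq 1$. For $A\in\Art_\Lambda$ put
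$$\cK(A):=\ker\bigl(\cK^M_{n,X_A}\to\cK^M_{n,X_k}\bigr),\qquad \Phi^i_n(A):=H^i_{\Zar}(X_k,\cK(A)).$$
For $n=1$ these are, in their relative form, the functors of \cite{AM}. If $\Lambda=k$ then
$$\Phi^n_n(A)=\ker\bigl(H^n_{\Zar}(X_A,\cK^M_n)\to \CH^n(X)\bigr)$$
is the formal completion of the Chow group introduced by Bloch \cite{Bloch}. Bloch showed that for a surface over a number field the functor $\Phi^2_2$ is pro-representable exactly when $p_g=0$, the infinitesimal counterpart of his conjecture on zero cycles. The problem is to find the corresponding criterion in general. The condition which replaces $p_g=0$ is
\begin{equation}\tag{$\mathrm H_q$} H^i(X_k,\Omega^j)=0\quad\text{for all } i\geq q \text{ and } j\leq n-2.\end{equation}
We also need relative syntomic cohomology. Set
$$\Psi^i_n(A):=H^{n+i}\fibre\bigl(R\Gamma_{\mathrm{syn}}(X_A,\bz_p(n))\to R\Gamma_{\mathrm{syn}}(X_k,\bz_p(n))\bigr).$$

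\begin{theorem}\label{main} Let $X/\Lambda$ be smooth and proper and let $q\geq\max(0,n-3)$.
\begin{enumerate}
\item[a)] (Necessity) If $\Phi^i_n$ is pro-representable for all $i\geq q$ then $(\mathrm H_q)$ holds.
\item[b)] (Sufficiency) Assume that $\Lambda$ is $p$-torsion free and that $H^i(X,\Omega^{n-1}_{X/\Lambda})$ is a free $\Lambda$-module for $i\geq q$. If $(\mathrm H_q)$ holds then for every $i\geq q$ the functor $\Phi^i_n$ is a formal Lie group over $\Lambda$ with Lie algebra $H^i(X,\Omega^{n-1}_{X/\Lambda})$.
\item[c)] (Arbitrary base) If $(\mathrm H_q)$ holds then $\Phi^i_n\simeq\Psi^i_n$ for $i\geq q$. In this case the $\Phi^i_n$ are pro-representable for all $i\geq q$ if and only if the $\Psi^i_n$ are formally smooth for all $i\geq q-1$.
\end{enumerate}
\end{theorem}

\begin{proof} See Thm. \ref{necessity} for a), Thm. \ref{sufficiency} for b), and Prop. \ref{comparison} together with Prop. \ref{criterion} for c). \end{proof}

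By restriction to $k$-algebras, b) applies to every variety over $k$ which has a lift to characteristic zero with free Hodge cohomology, however ramified.

\begin{corollary} (Zero cycles) Assume that $\Lambda$ is $p$-torsion free, that $X$ has pure relative dimension $d\geq 1$ and that $H^d(X,\Omega^{d-1}_{X/\Lambda})$ is free. Then $\Phi^d_d$ is pro-representable if and only if $H^0(X_k,\Omega^m)=0$ for all $m\geq 2$. In this case it is a formal Lie group of dimension $\dim_kH^0(X_k,\Omega^1)$.
\end{corollary}

\begin{proof} Take $n=q=d$ in Thm. \ref{main} and use Serre duality. \end{proof}

\begin{corollary} (Formal intermediate Jacobians) Let $\Lambda$ be arbitrary and let $X\subset\mathbb P^N_\Lambda$ be a smooth complete intersection of relative dimension $2n-1$ with $H^{2n-1-j}(X_k,\Omega^j)=0$ for $j\leq n-2$. Then $\Phi^n_n$ is a formal Lie group of dimension $\dim_kH^n(X_k,\Omega^{n-1})$.
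\end{corollary}

\begin{proof} By deforming the coefficients of the equations we may assume that $\Lambda$ is a power series ring over $W(k)$. By \cite[Thm. 1.5]{SGA7} the modules $H^i(X,\Omega^j_{X/\Lambda})$ are free, and they vanish unless $i=j$ or $i+j=2n-1$. Apply Thm. \ref{main} b) with $q=n$. \end{proof}

This covers cubic and quartic threefolds, cubic fivefolds, and odd dimensional intersections of two or three quadrics, in every characteristic.

\begin{corollary}\label{loci} (Lifting of cycle classes) Assume the hypotheses of Thm. \ref{main} b), including $(\mathrm H_q)$, for $q=n+1$. For every $z\in\CH^n(X_k)$ there is an ideal $J_z\subset\Lambda$, generated by $\dim_kH^{n+1}(X_k,\Omega^{n-1})$ elements, such that $z$ lifts to $H^n_{\Zar}(X_A,\cK^M_n)$ if and only if $J_zA=0$.
\end{corollary}

\begin{proof} One has $\CH^n(X_k)=H^n_{\Zar}(X_k,\cK^M_n)$ by \cite{Kerz}. The coboundaries of $z$ form a point of $\varprojlim_m\Phi^{n+1}_n(\Lambda/\fm_\Lambda^m)$, and $J_z$ is generated by the coordinates of this point. \end{proof}

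For instance, in any family of smooth cubic fourfolds the locus to which a class in $\CH^2$ lifts is cut out by one equation, just as for line bundles on K3 surfaces.

\begin{remark} (Previous work) In characteristic zero Bloch's result was extended by Stienstra \cite{Sti83}, and criteria in higher weight are due to Mackall \cite{Mackall} and Yang \cite{Yang}. These rest on the identification of relative Milnor $K$-sheaves with $\Omega^{n-1}/d\Omega^{n-2}$ by the logarithm, which is not available over $\Art_\Lambda$. In characteristic $p$ Stienstra \cite{Sti85} developed a Cartier--Dieudonn\'e theory for formal Chow groups and related it to de Rham--Witt cohomology. For $n=1$ condition $(\mathrm H_q)$ is empty and Thm. \ref{main} belongs to the classical theory \cite{AM}. In particular, the role of formal smoothness in the preceding degree was found there. Representability theorems for the syntomic cohomology of $F$-gauges with restricted Hodge--Tate weights were proven by Gardner and Madapusi \cite{GM}. Bloch, Esnault and Kerz \cite{BEK} characterize the rational cycle classes which lift over $W(k)$ for large $p$. They need no vanishing of Hodge numbers, whereas Cor. \ref{loci} is integral and allows all $p$ and all ramification.
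\end{remark}

\begin{remark} (Scope) Thm. \ref{main} a) concerns the degrees $i\geq q$ taken together. We do not claim that $(\mathrm H_q)$ is necessary for the single functor $\Phi^q_n$ when $q<\dim X_k$. Without the assumptions on $\Lambda$ and on freeness in b) we only obtain the criterion c), which is not expressed in Hodge numbers alone.
\end{remark}

\subsection{The method of proof} The kernel $I$ of a small extension $A'\to A$ defines a filtration of $A'$ and hence of syntomic cohomology. Frobenius multiplies filtration degrees by $p$, so it disappears on the graded pieces of positive degree and these become additive objects. We use this principle in the form given by Flach, Krause and Morin \cite{FKM}, who build on \cite{AKN}. It shows that the relative syntomic complex is $\Omega^{n-1}\otimes I[-n]$ up to an error built from the $\Omega^j$ with $j\leq n-2$.

Two difficulties remain. The first is that Milnor $K$-theory is a single cohomology sheaf of this complex, so that one meets kernels and cokernels of maps which are neither known nor linear. These maps are, however, functorial in the smooth scheme, and we show that $\Omega^j$ has very few functorial subsheaves. The second is to prove that no relations hold between the natural coordinates on $\Phi^i_n$. We spread a relation out over a formal disc and differentiate it by means of $\dlog$.

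\subsection{Organisation of this article} Section \ref{forms} classifies the subsheaves of $\Omega^j$ and controls the cohomology of their subquotients in the \'etale and the Zariski topology. Section \ref{syntomic} treats the syntomic cohomology of a small extension and compares $\Phi^i_n$ with $\Psi^i_n$. Section \ref{rep} completes the proof of Thm. \ref{main}.

\subsection{Conventions} The integer $n$ is fixed and we write $\Phi^i$, $\Psi^i$. We always assume $q\geq\max(0,n-3)$. A \emph{small extension} $(A',I)$ is a surjection $A'\to A$ in $\Art_\Lambda$ whose kernel $I$ is killed by $\fm_{A'}$. We write $A[I]=A\oplus I$ for the split one. A functor on $\Art_\Lambda$ is \emph{formally smooth} if it preserves surjections. A \emph{formal Lie group} is an abelian group valued functor whose underlying functor is isomorphic to $A\mapsto\fm_A^{\oplus h}$. Complexes are indexed cohomologically, and $L\Omega^m_R$ is the $p$-completed $m$-th derived exterior power of $L_{R/\bz_p}$.

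\section{Subsheaves of differential forms}\label{forms}

For $A\in\Art_\Lambda$ let $\Sm_A$ be the category of smooth $A$-schemes of finite type, and let $\alpha$ be the morphism from its \'etale site to its Zariski site. We denote by $\Omega^j$ the sheaf of abelian groups $Y\mapsto\Gamma(Y_k,\Omega^j_{Y_k/k})$. Subsheaves are always taken on the whole category $\Sm_A$. Smooth affine $k$-schemes and their morphisms lift to $A$, so the subsheaves of $\Omega^j$ are the same for $\Sm_A$ as for $\Sm_k$.

Let $B^j\subset Z^j$ be the exact and the closed forms and let $C:Z^j/B^j\simeq\Omega^j$ be the Cartier operator. Let $Z^j_r$ be the domain and $B^j_r$ the kernel of $C^r$, so that $Z_r^j/B_r^j\simeq\Omega^j$ and $B^j_r/B^j_{r-1}\simeq B^j$ \cite[0.2.2]{Illusie}. There is an exact sequence of \'etale sheaves
\begin{equation}\label{AS} 0\to\nu(j)\to Z^j\xrightarrow{1-C}\Omega^j\to 0.\end{equation}
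Hence $\tilde\nu(j):=R^1\alpha_*\nu(j)$ is the Zariski cokernel of $1-C$ and $R^s\alpha_*\nu(j)=0$ for $s\geq 2$. As a Zariski sheaf $\nu(j)$ is isomorphic to $\cK^M_j/p$ under $\dlog$ and has a Gersten resolution \cite{BK,GS,Kerz}. Consequently $H^s_{\Zar}(Y,\nu(j))$ vanishes for $s>j$. It vanishes for all $s>0$ if $Y$ is a product of copies of $\ba^1$ and $\bg_m$ \cite{Rost}.

\subsection{The classification}

\begin{lemma}\label{generation} Let $U\in\Sm_k$ and $\omega\in\Omega^j(U)$.
\begin{enumerate}
\item[a)] If $d\omega\neq 0$ then $\omega$ generates the \'etale sheaf $\Omega^j$.
\item[b)] If $0\neq\omega\in\nu(j)(U)$ then $\omega$ generates the \'etale sheaf $\nu(j)$.
\end{enumerate}
In particular the \'etale sheaves $B^{j+1}\simeq\Omega^j/Z^j$ and $\nu(j)$ are simple.
\end{lemma}

\begin{proof} We may assume that $U$ is affine, and in b) that $j\geq 1$. Let $Y\in\Sm_k$, let $Y\to Y'$ be its relative Frobenius and let $y\in Y'$ be a closed point. For a $Y'$-scheme $S$ put $Y_S=Y\times_{Y'}S$. The functor $S\mapsto U(Y_S)$ is a Weil restriction along a finite flat map, hence a smooth $Y'$-scheme $\mathbf U$. The functor $S\mapsto\Gamma(Y_S,\Omega^j_{Y_S/S})$ is a vector bundle $\mathbf V$, and $f\mapsto f^*\omega$ is a morphism $\phi:\mathbf U\to\mathbf V$. On $k$-points of the fibres over $y$ it is the map
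$$U(D)\to\Omega^j_{D/k},\qquad D=k[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p).$$

In case a) put $\mathbf G=\mathbf V$. In case b) let $\mathbf G\subset\mathbf V$ be the group scheme of logarithmic forms. It is the kernel of $W^*-C$ on the bundle of closed forms, where $C$ is now the linear Cartier operator and $W^*$ is $p$-linear \cite[0.2.4]{Illusie}. Since $W^*$ has zero differential, $\mathbf G$ is smooth and its Lie algebra consists of the exact forms. A closed form on $D$ is uniquely $\beta+\sum_Jc_Jx_J^{p-1}dx_J$ with $\beta$ exact. It lies in $\mathbf G_y$ precisely when each $c_J$ is the $p$-th power of the constant coefficient of $dx_J$ in $\beta$. Thus $\mathbf G_y$ is connected. In both cases $\phi$ factors through $\mathbf G$.

Let $L\subset\mathrm{Lie}(\mathbf G_y)$ be the span of the images of $d\phi_f$ for all $f\in U(D)$. It is stable under $x\mapsto cx$ for $c\in k^\times$, so it is graded if $x_l$ and $dx_l$ are given degree one. For $h\in D$ and a vector field $v$ on $U$, Cartan's formula gives
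\begin{equation}\label{cartan} d\phi_f(hv)=h\,f^*(\iota_vd\omega)+d\bigl(h\,f^*(\iota_v\omega)\bigr).\end{equation}
Let $j\geq 1$. Centering $f$ at a point where $\omega$ does not vanish, we can choose $v$ and the linear part of $f$ so that $f^*(\iota_v\omega)$ has any prescribed $dx_J$, $|J|=j-1$, as its term of lowest degree. If $h$ is homogeneous of degree $e$, the component of (\ref{cartan}) in degree $e+j-1$ is then $dh\wedge dx_J$. So $L$ contains all exact forms. In case a) it therefore contains all $h\,f^*(\iota_vd\omega)$, also for $j=0$. These span $\Omega^j_{D/k}$, by Nakayama's lemma and the same choice made at a point where $d\omega$ does not vanish. Hence $L=\mathrm{Lie}(\mathbf G_y)$ in both cases.

It follows that for some $m$ the sum map $\mathbf U^m\to\mathbf G$ is smooth at a point over $y$. Every point of the connected group $\mathbf G_y$ is a sum of two points of a given nonempty open subset. So the image of the smooth locus of $\mathbf U^{2m}\to\mathbf G$ contains $\mathbf G_y$. Every section of $\mathbf G$ therefore lifts to $\mathbf U^{2m}$ on an \'etale neighbourhood of $y$, where it is a sum of pullbacks of $\omega$.
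\end{proof}

\begin{prop}\label{classification} Every \'etale subsheaf $\cM\subset\Omega^j$ fits into an exact sequence
$$0\to\cM'\to\cM\to\cM''\to 0,$$
where $\cM'$ has an exhaustive increasing filtration $0=\cM'_0\subset\cM'_1\subset\cdots$ with graded pieces $0$ or $B^j$, and $\cM''$ is either $\Omega^j$ or a direct sum of copies of $\nu(j)$.
\end{prop}

\begin{proof} Put $B^j_\infty=\bigcup_rB^j_r$ and $\cM'=\cM\cap B^j_\infty$. The filtration by the $\cM\cap B_r^j$ is as required since $B^j$ is simple or zero. If $\cM$ lies in $Z^j_r$ but not in $Z^j_{r+1}$, then $\cM'=\cM\cap B_r^j$ need not hold, so in this case we redefine $\cM':=\cM\cap B^j_r$. The quotient $C^r\cM$ then equals $\Omega^j$ by Lemma \ref{generation} a).

Otherwise $\cM$ lies in $Z^j_\infty=\bigcap_rZ^j_r$. We recall why $Z^j_\infty=B^j_\infty+k\cdot\nu(j)$ (compare \cite[0.2.5]{Illusie}). Let $\omega\in Z^j_\infty(U)$ with $U$ affine and connected. The Cartier operator does not increase pole orders along the boundary of a normal projective compactification of $U$. Hence the $C^r\omega$ span a finite dimensional space stable under the $p^{-1}$-linear map $C$. Such a space is the sum of a subspace on which $C$ is nilpotent and a subspace spanned by fixed vectors, which proves the equality. Thus $Z^j_\infty/B^j_\infty$ is a sum of copies of the simple sheaf $\nu(j)$, and its subsheaf $\cM/\cM'$ is a direct sum of such copies.
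\end{proof}

\subsection{Negligible sheaves}

\begin{definition} An \'etale sheaf on $\Sm_A$ is \underline{negligible} if it has a finite filtration whose graded pieces are subquotients of sheaves $\Omega^j$ with $j\leq n-2$.
\end{definition}

This class is closed under subsheaves, quotients and extensions.

\begin{prop}\label{etalevanishing} Let $\cF$ be negligible.
\begin{enumerate}
\item[a)] One has $R^s\alpha_*\cF=0$ for $s\geq 2$.
\item[b)] If $(\mathrm H_q)$ holds then $H^i_{\et}(X_A,\cF)=0$ for $i\geq q$.
\end{enumerate}
\end{prop}

\begin{proof} By long exact sequences it suffices to treat subsheaves of $\Omega^j$ with $j\leq n-2$. By Prop. \ref{classification} and passage to filtered colimits it suffices to treat $\Omega^j$, $B^j$ and $\nu(j)$. The first two are coherent on the Frobenius twist, and a) follows.

The exact sequences $0\to B^j\to Z^j\to\Omega^j\to0$ and $0\to Z^j\to\Omega^j\to B^{j+1}\to0$ show by induction on $j\leq n-2$ that $H^i(B^j)=H^i(Z^j)=0$ for $i\geq q$. By (\ref{AS}) we get $H^i_{\et}(\nu(j))=0$ for $i>q$, and $H^q_{\et}(\nu(j))$ is the cokernel of
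$$1-C:H^{q-1}(X_k,Z^j)\to H^{q-1}(X_k,\Omega^j).$$
Here $C$ is surjective because $H^q(B^j)=0$. After raising the coordinates on the target to the $p$-th power, $1-C$ becomes a homomorphism of vector groups over $k$ with surjective differential. It is therefore surjective.
\end{proof}

\subsection{Change of topology} To return to the Zariski topology we have to understand $R^1\alpha_*\cF$. In the next two lemmas all sheaves are Zariski sheaves on $\Sm_A$.

\begin{lemma}\label{homs} Every map $\nu(i)\to\tilde\nu(j)$ is zero. A nonzero map $\Omega^i\to\tilde\nu(j)$ has $i=j$ and is of the form $\omega\mapsto[\lambda\omega]$ with $\lambda\in k^\times$.
\end{lemma}

\begin{proof} Let $Y$ be a product of $N$ copies of $\ba^1$ and $\bg_m$. Since $\nu(j)$ has no higher Zariski cohomology on $Y$, we have $\tilde\nu(j)(Y)=\Omega^j(Y)/(1-C)Z^j(Y)$. Decompose forms according to their multidegree $w\in\bz^N$. If $p\nmid w$ then closed forms of multidegree $w$ are exact. If $p\mid w$ then all such forms are closed and $C$ maps them bijectively to the forms of multidegree $w/p$. For $w=0$ the map $1-C$ is surjective. Therefore
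$$\tilde\nu(j)(Y)=\bigoplus_{p\nmid w}\Omega^j(Y)_w/B^j(Y)_w.$$

The sheaf $\Omega^i$ is generated by the section $a\dlog x_1\wedge\dots\wedge\dlog x_i$ on $\ba^1\times\bg_m^i$. Let $c=\sum_wc_w$ be its image in $\tilde\nu(j)$. In each variable $x_l$ it satisfies $c(x_lx_l')=c(x_l)+c(x_l')$. If $w_l\neq 0$ then $c_w(x_lx'_l)$ has nonzero degree in both $x_l$ and $x'_l$. No such term occurs on the right, so $c_w=0$. The same argument without the variable $a$ proves the assertion about $\nu(i)$.

We can now write $c=\sum_{p\nmid e}a^e\eta_e$ with unique elements $\eta_e$ of degree $j$ in the exterior algebra over $k$ on the $\dlog x_l$. Each $\eta_e$ vanishes on setting any $x_l$ equal to $1$. Hence $c=0$, or else $i=j$ and $c=f(a)\dlog x_1\wedge\dots\wedge\dlog x_i$. The degree $e$ of $f$ is prime to $p$. If $e>1$, the class $c(a+a')-c(a)-c(a')$ has a nonzero component of degree $(e-1,1)$ in $(a,a')$, contrary to additivity. So $f(a)=\lambda a$.
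\end{proof}

In what follows filtrations are exhaustive, indexed by an ordinal and continuous at limit ordinals. We say that a sheaf is \emph{of type $\tilde\nu$} if it has a filtration with graded pieces among the $\tilde\nu(j)$, $j\leq n-2$. We say that it is \emph{of type $\Omega$} if it has a filtration whose graded pieces are quotients of sheaves $\Omega^i$ or $\nu(i)$.

\begin{lemma}\label{cokernel} If $\theta:\cG\to\cT$ is a map from a sheaf of type $\Omega$ to a sheaf of type $\tilde\nu$, then its cokernel is of type $\tilde\nu$.
\end{lemma}

\begin{proof} Let $(\cT_\beta)$ be the given filtration. Call $\cM\subset\cT$ saturated if each map $\cM\cap\cT_{\beta+1}\to\cT_{\beta+1}/\cT_\beta$ is zero or surjective. In that case the induced filtration shows that $\cT/\cM$ is of type $\tilde\nu$, of no greater length. Preimages of saturated subsheaves of $\cT/\cM$ are saturated, and so are unions of chains of saturated subsheaves.

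We prove that $\theta(\cG)$ is saturated, by transfinite induction on the length of the filtration of $\cT$. The preceding remarks reduce us to $\cG=\Omega^i$ or $\cG=\nu(i)$. Then $\cG$ is generated by one section over a quasi-compact scheme, so $\theta(\cG)\subset\cT_{\beta+1}$ for some $\beta$ smaller than the length. By Lemma \ref{homs} the map $\cG\to\cT_{\beta+1}/\cT_\beta$ is either zero, or surjective with kernel $\lambda^{-1}(1-C)Z^i$. Since $Z^i$ is an extension of $\Omega^i$ by a quotient of $\Omega^{i-1}$, the sheaf $\theta^{-1}(\cT_\beta)$ is of type $\Omega$ in both cases. By induction $\theta(\cG)\cap\cT_\beta$ is saturated in $\cT_\beta$, and so $\theta(\cG)$ is saturated.
\end{proof}

\begin{prop}\label{zariskivanishing} If $\cF$ is negligible then $R^1\alpha_*\cF$ is of type $\tilde\nu$. If moreover $(\mathrm H_q)$ holds then $H^i_{\Zar}(X_A,R^1\alpha_*\cF)=0$ for $i\geq q$.
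\end{prop}

\begin{proof} Let $\cM\subset\Omega^j$ with $j\leq n-2$. By Prop. \ref{classification} the sheaf $\alpha_*\cM$ is of type $\Omega$, and $R^1\alpha_*\cM$ is a direct sum of copies of $\tilde\nu(j)$, hence is of both types.

By induction we may assume that the first assertion holds for a negligible $\cF'\subset\cF$ with $\cF/\cF'=\cM_1/\cM_2$, where $\cM_2\subset\cM_1\subset\Omega^j$. Put $\cF_1=\cF\times_{\cM_1/\cM_2}\cM_1$. This is an extension of $\cM_1$ by $\cF'$, and also of $\cF$ by $\cM_2$. By Prop. \ref{etalevanishing} a) we have exact sequences
\begin{gather*}\alpha_*\cM_1\to R^1\alpha_*\cF'\to R^1\alpha_*\cF_1\to R^1\alpha_*\cM_1\to 0,\\ R^1\alpha_*\cM_2\to R^1\alpha_*\cF_1\to R^1\alpha_*\cF\to 0.\end{gather*}
Two applications of Lemma \ref{cokernel} prove the first assertion. For the second it suffices to treat $\tilde\nu(j)$ with $j\leq n-2$. In the exact sequence
$$H^{i+1}_{\et}(X_k,\nu(j))\to H^i_{\Zar}(X_k,\tilde\nu(j))\to H^{i+2}_{\Zar}(X_k,\nu(j))$$
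the first term vanishes by Prop. \ref{etalevanishing} b), and the last because $i+2\geq n-1>j$.
\end{proof}

\section{Syntomic cohomology of small extensions}\label{syntomic}

\subsection{Filtered syntomic cohomology} Let $R$ be a ring in which $p$ is nilpotent, filtered by $R\supset J\supset 0$ where $J^2=0$. We write $(-)_w$ for the part of weight $w$ of an invariant of the graded ring $\gr R$, and $\cN^{\geq\star}\Prism\{n\}$ for Nygaard filtered absolute prismatic cohomology. The complexes $\bz_p(n)(R)$ and $L\Omega^m_R$ carry functorial filtrations $F^{\geq\star}$ \cite[Sec. 10]{AKN}. We use the following facts.
\begin{enumerate}
\item[F1)] One has $\gr^0_F\bz_p(n)(R)\simeq\bz_p(n)(R/J)$ \cite[Cor. 2.4.1]{FKM}.
\item[F2)] For $w\geq 1$ there is a functorial equivalence
$$\gr^w_F\bz_p(n)(R)\simeq\bigl(\Prism_{\gr R}\{n\}/\cN^{\geq n}\bigr)_w[-1],$$
compatible with the maps from both sides to $(\cN^{\geq n}\Prism_{\gr R}\{n\})_w$ \cite[Props. 2.4.1, 2.4.2]{FKM}.
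\item[F3)] The fibre of the map $\Prism_{\gr R}\{n\}/\cN^{\geq n}\to\dR^{<n}_{\gr R/\bz_p}$ to Hodge truncated derived de Rham cohomology has a functorial finite filtration, compatible with weights, with graded pieces $L\Omega^m_{\gr R}[-m]$ and $L\Omega^m_{\gr R}[-m-1]$, $m\leq n-2$ \cite[Lemma 2.3.1, proof of Prop. 2.5.1]{FKM}.
\item[F4)] If all $F^{\geq\star}L\Omega^m_R$ are complete then so is $F^{\geq\star}\bz_p(n)(R)$ \cite[Lemma 2.4.3, proof of Prop. 2.5.1]{FKM}.
\end{enumerate}

\subsection{D\'evissage} For $Y=\Spec B$ in $\Sm_A$, resp. in $\Sm_{A'}$, define
\begin{align*}\cC(A)(Y)&:=\fibre\bigl(\bz_p(n)(B)\to\bz_p(n)(B_k)\bigr),\\ \cC(A',I)(Y)&:=\fibre\bigl(\bz_p(n)(B)\to\bz_p(n)(B/IB)\bigr).\end{align*}
A functor on $\Sm_A$ is regarded as a functor on $\Sm_{A'}$ by base change.

\begin{definition} A presheaf $\cD$ on the affine objects of $\Sm_A$, with values in the derived $\infty$-category of abelian groups, is a \underline{negligible complex} if for every $N$ there is a map $\cD\to\cD'$ with fibre in degrees $\leq -N$, such that $\cD'$ is a finite iterated extension of objects $\Omega^j[-s]$ with $j\leq n-2$ and $s\leq n$.
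\end{definition}

Negligible complexes are closed under extensions, since a map to a bounded complex factors through any sufficiently good approximation. They satisfy \'etale descent, and their \'etale cohomology sheaves are negligible. In any fixed degree the cohomology of $\cD$ on a given scheme agrees with that of a bounded $\cD'$, so the hypercohomology spectral sequences used below converge. In particular
\begin{equation}\label{negvanishing} (\mathrm H_q)\quad\Longrightarrow\quad H^{n+i}(X_A,\cD)=0\ \text{ for } i\geq q.\end{equation}

\begin{prop}\label{devissage} Let $(A',I)$ be a small extension.
\begin{enumerate}
\item[a)] There is a map $\gamma:\cC(A',I)\to\Omega^{n-1}\otimes_kI[-n]$, functorial in $(A',I)$, whose fibre is a negligible complex.
\item[b)] If $A'=k[I]$ and $B=B_k[I]$, then up to a sign $\gamma$ sends the class of a relative symbol to the component in $\Omega^{n-1}_{B_k}\otimes dI$ of its image under $\dlog$.
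\item[c)] For $A_1,A_2\in\Art_\Lambda$ the fibre of $\cC(A_1\times_kA_2)\to\cC(A_1)\oplus\cC(A_2)$ is a negligible complex.
\end{enumerate}
\end{prop}

\begin{proof} a) Filter $A'$ by $I$ and $B$ by $IB$. Then $\gr B=B_A\otimes_AA[I]$ by flatness, and $\cC(A',I)(Y)=F^{\geq1}\bz_p(n)(B)$ by F1). By the transitivity triangle, $F^{\geq w}L\Omega^m_B$ has a finite filtration with graded pieces
$$\Omega^j_{B/A'}\otimes_{A'}F^{\geq w}L\Omega^{m-j}_{A'},\qquad 0\leq j\leq m.$$
The Rees algebra of $A'$ is of finite type over $W(k)[t]$ and lies in weights $\leq 1$. Each homotopy module of a derived exterior power of its cotangent complex is finitely generated, hence has weights bounded above. So the connectivity of $F^{\geq w}L\Omega^m_B$ tends to infinity with $w$, uniformly in $B$. By F2) and F3) the same holds for $\gr^w_F\bz_p(n)(B)$, and then by F4) for $F^{\geq w}\bz_p(n)(B)$. We may therefore consider one weight $w\geq 1$ at a time.

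By F2) and F3) the complex $\gr^w_F\bz_p(n)(B)$ has a functorial finite filtration with graded pieces
\begin{equation}\label{pieces}\Omega^j_{B_A/A}\otimes_A\bigl(L\Omega^{m-j}_{A[I]}\bigr)_w[-s],\qquad 0\leq j\leq m\leq n-1,\quad s\leq n.\end{equation}
Those coming from $\dR^{<n}$ have $s=m+1$, and those coming from the fibre in F3) have $m\leq n-2$. Let $M$ be a connective complex of $A$-modules with homotopy modules of finite length. Its Postnikov tower and composition series show that $\Omega^j_{B_A/A}\otimes_AM[-s]$ is negligible for $j\leq n-2$ and $s\leq n$. For $j=n-1$ we have $m=j$, and (\ref{pieces}) vanishes unless $w=1$. Hence $F^{\geq 2}\bz_p(n)$ is negligible.

The part of weight one of $\dR_{k[I]/k}$ is the complex $I\xrightarrow{\sim}dI$, placed in Hodge degrees $0$ and $1$. Thus the part of weight one of $\dR^{<n}_{B_k[I]/k}$ is the fibre of $\Omega^{<n}_{B_k}\otimes I\to\Omega^{<n-1}_{B_k}\otimes I$, which is $\Omega^{n-1}_{B_k}\otimes I[1-n]$. Define $\gamma$ as the composite
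$$F^{\geq1}\bz_p(n)(B)\to\gr^1_F\bz_p(n)(B)\to\bigl(\dR^{<n}_{\gr B/\bz_p}\bigr)_1[-1]\to\bigl(\dR^{<n}_{B_k[I]/k}\bigr)_1[-1].$$
The first two arrows have negligible fibres. The fibre of the third is filtered by the complexes
$$\Omega^j_{B_A/A}\otimes_A\fibre\bigl(L\Omega^{m-j}_{A[I]}\to L\Omega^{m-j}_{k[I]/k}\bigr)_1[-m-1],\qquad j\leq m\leq n-1.$$
The inner fibre is connective because the map is surjective on $\pi_0$, and it vanishes for $j=m$. So these complexes are negligible too.

b) The part of weight one of $\dR_{B_k[I]/k}$ is zero, so that $(\dR^{<n})_1[-1]\simeq(\Fil^n\dR)_1$. By the compatibility in F2), $\gamma$ is the component of weight one of the map $\bz_p(n)\to\Fil^n\dR$. This map is multiplicative and sends the first Chern class of a unit $u$ to $\pm\dlog u$ \cite[Sec. 7.6]{BL}.

c) By induction on the length of $A_2$ it suffices to prove the following. If a map of small extensions $(A'_0,I)\to(A',I)$ is surjective on rings and the identity on $I$, then $\cC(A'_0,I)\to\cC(A',I)$ has negligible fibre. This fibre is filtered as in (\ref{pieces}), with $L\Omega^{m-j}_{A[I]}$ replaced by $\fibre(L\Omega^{m-j}_{A_0[I]}\to L\Omega^{m-j}_{A[I]})$, where $A_0=A'_0/I$. Again this complex is connective, and for $j=m$ it vanishes in all weights $w\geq 1$.
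\end{proof}

We choose the sign of $\gamma$ so that b) holds exactly. By a) and induction on the length of $A$, the complex $\cC(A)$ lies in degrees $\leq n$ on affine schemes. Its \'etale cohomology sheaves $\cH^s(A)$ are killed by powers of $p$, and they are negligible for $s<n$.

\subsection{Comparison with Milnor $K$-cohomology} We regard $\cK(A)$ as a Zariski sheaf on $\Sm_A$. The theorem of L\"uders and Morrow \cite[Thm. 3.1]{LM} states that for a $p$-henselian local ring $R$ with infinite residue field the symbol map $K^M_n(R)/p^r\to H^n(\bz/p^r(n)(R))$ is an isomorphism.

\begin{lemma}\label{milnor} The symbol map identifies $\cK(A)$ with the $n$-th Zariski cohomology sheaf of $\cC(A)$. Moreover $R^s\alpha_*\cH^n(A)=0$ for $s\geq 1$, and there is an exact sequence
\begin{equation}\label{zaret} 0\to R^1\alpha_*\cH^{n-1}(A)\to\cK(A)\to\alpha_*\cH^n(A)\to 0.\end{equation}
\end{lemma}

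\begin{proof} Let $R$ be a local ring of a smooth $A$-scheme. The stalk $K$ of $\cK(A)$ at $R$ is generated by symbols with an entry in $1+\fm_AR$, so it is killed by $p^r$ for large $r$. The group $K^M_n(R_k)$ has no $p$-torsion \cite{Izh,Kerz}. Hence $K$ is the kernel of $K^M_n(R)/p^r\to K^M_n(R_k)/p^r$. On smooth $k$-schemes one has $\bz/p^r(n)\simeq W_r\Omega^n_{\log}[-n]$ in the \'etale topology \cite[Sec. 8]{BMS}, so that $H^{n-1}(\bz/p^r(n)(R_k))=0$. The theorem just quoted now identifies $K$ with the stalk of $H^n(\cC(A)/p^r)$. This is the stalk of $H^n(\cC(A))$ for large $r$, because $\cC(A)$ lies in degrees $\leq n$ and its cohomology in degree $n$ has bounded exponent by Prop. \ref{devissage} a).

The remaining assertions follow from the spectral sequence with terms $R^s\alpha_*\cH^t(A)$. It converges to the Zariski cohomology sheaves of $\cC(A)$, which vanish in degrees $>n$. Its terms with $t<n$ and $s\geq 2$ vanish by Prop. \ref{etalevanishing} a).
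\end{proof}

Put $T^i:=H^i(X_k,\Omega^{n-1})$.

\begin{prop}\label{comparison} Assume $(\mathrm H_q)$.
\begin{enumerate}
\item[a)] For $i\geq q$ there are natural isomorphisms $\Phi^i(A)\simeq H^i_{\et}(X_A,\cH^n(A))\simeq\Psi^i(A)$. The map $\Phi^{q-1}(A)\to H^{q-1}_{\et}(X_A,\cH^n(A))$ is surjective.
\item[b)] For $i\geq q$ there is an exact sequence, functorial in the small extension $(A',I)$,
$$\Psi^{i-1}(A')\to\Psi^{i-1}(A)\to T^i\otimes_kI\xrightarrow{\ \iota\ }\Phi^i(A')\to\Phi^i(A).$$
\item[c)] For $i\geq q$ the map $\Phi^i(A_1\times_kA_2)\to\Phi^i(A_1)\times\Phi^i(A_2)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof} The assertions in a) about $\Phi$ follow from Lemma \ref{milnor} and Prop. \ref{zariskivanishing}. The one about $\Psi$ follows from Prop. \ref{etalevanishing} b), applied to the $\cH^s(A)$ with $s<n$. By (\ref{negvanishing}) the map $\gamma$ induces an isomorphism $H^{n+i}(X_{A'},\cC(A',I))\simeq T^i\otimes_kI$ for $i\geq q$, which gives b). Part c) follows from (\ref{negvanishing}) and Prop. \ref{devissage} c).
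\end{proof}

Note that $\iota$ is injective whenever the small extension splits.

\section{Representability}\label{rep}

\subsection{Coordinates} In this subsection we assume $(\mathrm H_q)$. The arguments are the usual ones of deformation theory \cite{AM,Schl}. Fix $i\geq q$ and a basis $T^i\simeq k^h$, so that $T^i\otimes_kI=I^{\oplus h}$.

\begin{lemma}\label{coordinates} Assume that $\Phi^i$ is formally smooth. There is a natural map $\xi:\fm_A^{\oplus h}\to\Phi^i(A)$ with $\xi(0)=0$ such that for every small extension $(A',I)$
\begin{equation}\label{translation}\xi(a+b)=\xi(a)+\iota(b),\qquad a\in\fm_{A'}^{\oplus h},\ b\in I^{\oplus h}.\end{equation}
The map $\xi$ is surjective, and the functor $\mathcal R(A):=\{(a,b)\mid\xi(a)=\xi(b)\}$ is formally smooth. Moreover $\xi$ is an isomorphism if and only if $\iota$ is injective for all small extensions.
\end{lemma}

\begin{proof} Let $x=(x_1,\dots,x_h)$ be variables. By formal smoothness the element $\iota(x)$ of $\Phi^i(k[x]/(x)^2)$ lifts to a compatible system of elements over the Artinian quotients of $\Lambda[[x]]$. This system is a natural map $\xi$, and we subtract $\xi(0)$ from it. By construction (\ref{translation}) holds if $A'=k[I]$ and $a=0$.

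In general put $A''=A'\times_kk[I]=A'\oplus I$. By Prop. \ref{comparison} b) we have $\xi(a\oplus b)-\xi(a\oplus0)=\iota(c)$ in $\Phi^i(A'')$ for some $c\in I^{\oplus h}$. Projecting to $k[I]$ shows that $c=b$. Applying the ring homomorphism $A'\oplus I\to A'$ given by addition yields (\ref{translation}).

By (\ref{translation}) and Prop. \ref{comparison} b), every element of $\Phi^i(A')$ lying over $\xi(a)\in\Phi^i(A)$ has the form $\xi(a')$ for a lift $a'$ of $a$. This gives the surjectivity of $\xi$ and the formal smoothness of $\mathcal R$. The last assertion follows from (\ref{translation}) by induction on the length of $A$.
\end{proof}

\begin{prop}\label{criterion} The functors $\Phi^i$ are pro-representable for all $i\geq q$ if and only if the $\Psi^i$ are formally smooth for all $i\geq q-1$. In this case they are formal Lie groups.
\end{prop}

\begin{proof} By Prop. \ref{comparison} b) the functor $\Psi^{i-1}$ is formally smooth if and only if $\iota$ is always injective in degree $i$. So if all these functors are formally smooth, the $\Phi^i$ are formal Lie groups by Lemma \ref{coordinates}.

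Conversely let $\Phi^i$ be pro-representable and suppose $\iota(c)=0$ in $\Phi^i(A')$. The first projection $A'\times_AA'\to A'$ is a split small extension with kernel $I$. The class $\iota(c)\in\Phi^i(A'\times_AA')$ vanishes under both projections. It is therefore zero, and so $c=0$.
\end{proof}

\subsection{The sufficiency of the Hodge condition} Since $X_A=X\times_\Lambda A$, the sheaf $\Omega^n_{X_A/\Lambda}$ has the direct summand $\Omega^{n-1}_{X/\Lambda}\otimes_\Lambda\Omega^1_{A/\Lambda}$. If $H^i(X,\Omega^{n-1}_{X/\Lambda})$ is free for $i\geq q$, then in these degrees cohomology commutes with tensor products by $\Lambda$-modules. We obtain natural homomorphisms
$$\dlog:\Phi^i(A)\to H^i(X,\Omega^{n-1}_{X/\Lambda})\otimes_\Lambda\Omega^1_{A/\Lambda},\qquad i\geq q.$$

\begin{theorem}\label{sufficiency} Assume that $\Lambda$ is $p$-torsion free, that $H^i(X,\Omega^{n-1}_{X/\Lambda})$ is free for $i\geq q$ and that $(\mathrm H_q)$ holds. Then for $i\geq q$ the functor $\Phi^i$ is a formal Lie group with Lie algebra $H^i(X,\Omega^{n-1}_{X/\Lambda})$.
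\end{theorem}

\begin{proof} We use descending induction on $i$, the case $i>\dim X_k$ being trivial. If $\Phi^{i+1}$ is pro-representable then $\Phi^i\simeq\Psi^i$ is formally smooth, by the proof of Prop. \ref{criterion}. Choose a basis of $H^i(X,\Omega^{n-1}_{X/\Lambda})$, and let $\xi$ be the map of Lemma \ref{coordinates} for the induced basis of $T^i$. By naturality there is an $h\times h$ matrix $M$ over $\Lambda[[x]]$ such that
\begin{equation}\label{matrix}\dlog\xi(a)=M(a)\,da\qquad\text{for all } a\in\fm_A^{\oplus h}.\end{equation}
By Prop. \ref{devissage} b) we have $M(0)\equiv 1$ modulo $\fm_\Lambda$, so $M$ is invertible.

We must show that $\xi$ is injective. Let $(a,b)\in\mathcal R(A)$. Choose $N\geq 2$ with $\fm_A^N=0$, let $m\geq N$ and put $\Lambda_m=\Lambda/\fm_\Lambda^m$. By Prop. \ref{comparison} c) the pair $((a,0),(b,0))$ lies in $\mathcal R(A\times_k\Lambda_m)$. Let $g_1,\dots,g_s$ generate $\fm_A$ as a $\Lambda$-module and consider the surjection
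$$P:=\Lambda_m[t_1,\dots,t_s]/(t)^N\to A\times_k\Lambda_m,\qquad t_l\mapsto(g_l,0).$$
Since $\mathcal R$ is formally smooth, our pair lifts to $(\tilde a,\tilde b)\in\mathcal R(P)$. Both $\tilde a$ and $\tilde b$ have constant term zero, and by (\ref{matrix})
\begin{equation}\label{ode} M(\tilde a)\,d\tilde a=M(\tilde b)\,d\tilde b.\end{equation}
Give $t_l$ and $dt_l$ degree one and write $\tilde a-\tilde b=\sum_{w=1}^{N-1}v_w$ with $v_w$ homogeneous of degree $w$. Put
$$\fa_w:=\{\lambda\in\Lambda\mid w!\,\lambda\in\fm_\Lambda^m\}.$$
We claim that $v_1,\dots,v_w$ vanish modulo $\fa_w$ for $w<N$. Assume this for $w-1$. Modulo $\fa_{w-1}$ the component of degree $w$ of (\ref{ode}) reads $M(0)\,dv_w=0$. Contraction with the Euler vector field gives $w\,v_w\equiv 0$ modulo $\fa_{w-1}$, which proves the claim.

Now $(N-1)!$ is a nonzerodivisor in $\Lambda$. By the Artin--Rees lemma there is a constant $c$, independent of $m$, such that $\fa_{N-1}\subset\fm_\Lambda^{m-c}$ for $m\geq c$. For large $m$ this ideal maps to zero in $A$, and we conclude that $a=b$.

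Hence $\Phi^i$ is a formal Lie group. Since $\dlog$ is additive and $M$ is invertible, the components of $M(x)\,dx$ form a basis of its invariant differentials. This identifies the Lie algebra.
\end{proof}

\subsection{The necessity of the Hodge condition}

\begin{theorem}\label{necessity} If $\Phi^i$ is pro-representable for all $i\geq q$ then $(\mathrm H_q)$ holds.
\end{theorem}

\begin{proof} Suppose not, and let $i\geq q$ be maximal such that $H^i(X_k,\Omega^j)\neq 0$ for some $j\leq n-2$. Then $(\mathrm H_{i+1})$ holds. Put $r=n-j\geq 2$ and $A=k[V]$, where $V$ has basis $\epsilon_1,\dots,\epsilon_r$. We restrict all sheaves to $\Sm_k$ along $Y\mapsto Y_A$. Let $e_l$ be the endomorphism of $A$ which kills $\epsilon_l$ and fixes the other basis vectors. The idempotent $\pi=\prod_l(1-e_l)$ acts on the value at $A$ of any abelian group valued functor. It acts by zero if the functor is additive in $V$.

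By Prop. \ref{devissage} a) the kernel of $\cH^n(A)\to\Omega^{n-1}\otimes V$ is negligible. Since $\pi$ kills the target, $\pi\cH^n(A)$ is negligible. By Lemma \ref{milnor} the sheaf $\cH^n(A)$ is the \'etale sheafification of $\cK(A)$, so $\dlog$ induces a map
$$\rho:\cH^n(A)\to\Omega^j\otimes_k\Omega^r_{A/k}\to\Omega^j\otimes_k\textstyle\bigwedge^rV\simeq\Omega^j.$$
We have $\rho e_l=0$ for all $l$, hence $\rho=\rho\pi$. The formula
$$\rho\{1+a\epsilon_1,1+\epsilon_2,\dots,1+\epsilon_r,x_1,\dots,x_j\}=\pm a\dlog x_1\wedge\dots\wedge\dlog x_j$$
shows that $\rho:\pi\cH^n(A)\to\Omega^j$ is surjective. Its kernel is negligible, so has no cohomology in degree $i+1$ by Prop. \ref{etalevanishing} b). Together with Prop. \ref{comparison} a), applied with $i+1$ in place of $q$, this gives surjections
$$\pi\Phi^i(A)\to H^i_{\et}(X_k,\pi\cH^n(A))\to H^i(X_k,\Omega^j)\neq 0.$$
So $\Phi^i(k[V])$ is not additive in $V$, and $\Phi^i$ is not pro-representable.
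\end{proof}

\end{document}
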